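\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Sym}{\operatorname{Sym}}

\keywords{Schur--Agler class, Agler decomposition, rational inner function, polarization, von Neumann's inequality}
\subjclass[2020]{47A13, 47A57, 32A08, 30C15}

\begin{document}

\title{Polarizations of Rational Inner Functions via Agler Decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By the Grace--Walsh--Szeg\H{o} theorem, a rational inner function on $\D^d$ can be polarized to a rational inner function of degree at most one in each of a larger set of variables. We prove that polarization preserves the Schur--Agler class if and only if $d\le2$. For $d=2$ this extends And\^o's inequality to every multi-affine rational inner function that is symmetric within each of two groups of variables, of any sizes. For $d=3$ we give a counterexample of degree $(2,2,3)$. We also determine all degrees in which every rational inner function satisfies von Neumann's inequality.
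\end{abstract}

\section{Introduction}
\subsection{Motivation}
A holomorphic function $f$ on $\D^d$ is in the \emph{Schur--Agler class} if $\|f(T)\|\le1$ for every $d$-tuple $T$ of commuting strict contractions. Agler \cite{Ag} proved that this holds exactly when $f$ has an \emph{Agler decomposition}
\[
1-f(z)\overline{f(\zeta)}=\sum_{j=1}^d(1-z_j\bar\zeta_j)K_j(z,\zeta)
\]
with positive kernels $K_j$. For $d\le2$ the class is the whole unit ball of $H^\infty(\D^d)$ \cite{An}. For $d\ge3$ it is smaller \cite{Va}, and membership is hard to decide even for rational inner functions.

Call a polynomial \emph{stable} if it has no zeros in $\D^d$. If $p$ has degree at most $\n=(n_1,\dots,n_d)$, put $\tilde p(z)=z^{\n}\overline{p(1/\bar z)}$. The rational inner functions are the quotients $\tilde p/p$ with $p$ stable \cite{Ru}. The \emph{polarization} $p^\pi$ is obtained by replacing each power $z_j^k$ with
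\[
\binom{n_j}{k}^{-1}e_k(z_{j,1},\dots,z_{j,n_j}),
\]
where $e_k$ is the $k$th elementary symmetric polynomial. It is the unique multi-affine polynomial that is symmetric within each of the $d$ groups of variables and returns $p$ when the variables of each group are identified. The Grace--Walsh--Szeg\H{o} theorem says that $p^\pi$ is stable whenever $p$ is. Hence $\tilde p^{\,\pi}/p^\pi$ is again rational inner, and we call it the polarization of $\tilde p/p$.

Polarization is the standard way to reduce a question about stable polynomials to the multi-affine case; see \cite{BB}. We ask whether this reduction is available in operator theory:
\begin{center}
\emph{For which $d$ does polarization preserve the Schur--Agler class?}
\end{center}
Knese posed the case $d=1$ in \cite[Question 1.4]{Kn3}. He reduced it to the positivity of a matrix and verified that positivity for $p(rz)$ with $r$ small. The answer is also known to be positive when there are at most three variables after polarization \cite{Kt2}, and when $p$ is linear \cite{GKW}. In real form, Gao--Wagner \cite{GW} and Kummer \cite{Ku} found related sums of squares for elementary symmetric polynomials. We answer the question for every $d$. The substance lies in the cases $d=2$ and $d=3$, where we know of no general result.

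\subsection{Main Idea}
Bickel and Liaw \cite{BL} separate the two variables of an inner function on $\D^2$ by means of its canonical Agler kernels. Their arguments turn on the fact that, in the rational case, the dimensions of the two associated Hilbert spaces equal the two degrees. We start from the same fact. It gives a determinantal formula for $p$ in which each variable occupies a block of exactly the size needed for polarization.

Polarizing the Agler kernels themselves does not produce an Agler decomposition, and correction terms are required. We find them by coupling two copies of the determinant through $2\times2$ matrices. The coupled determinant has positive coefficients in a suitable expansion, and its symmetries give linear relations among them. With two variables, the relations can be summed with nonnegative weights so that all unwanted terms cancel.

Rotating two copies of a determinant into each other is a device familiar from fermionic replica calculations in physics. The closest mathematical precedent we know is the use of two-row representations in \cite{Ku}.

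\subsection{Outline of Paper}
Section \ref{s-exa} moves the problem to the half-plane, works out an example, and extracts a sufficient condition from it. Section \ref{s-two} verifies that condition on the bidisk.

\begin{theorem}\label{t-two}
Let $p$ be a stable polynomial in two variables of degree at most $(m,n)$. Then $\tilde p^{\,\pi}/p^\pi$ is in the Schur--Agler class of $\D^{m+n}$.
\end{theorem}

Identifying the variables in each group recovers And\^o's inequality for rational inner functions. The special case $n=0$ is Knese's question. Section \ref{s-three} shows that a third variable cannot be added, even if the original function is assumed to be Schur--Agler.

\begin{theorem}\label{t-three}
There is a Schur--Agler rational inner function $\tilde p/p$ on $\D^3$ of degree $(2,2,3)$, with $p$ and $\tilde p$ coprime, whose polarization is not Schur--Agler. Consequently, polarization preserves the Schur--Agler class of $\D^d$ if and only if $d\le2$.
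\end{theorem}

Knese \cite{Kn2} proved that rational inner functions of degree $(n,1,1)$ are Schur--Agler. In degree $(n,m,1)$ his result requires an extra monomial factor. The smallest explicit rational inner function outside the class that we have found in the literature has degree $(3,3,3)$ \cite{GKW}. Section \ref{s-three} also closes this gap.

\begin{theorem}\label{t-degrees}
Let $n_1\ge\dots\ge n_d\ge1$. Every rational inner function on $\D^d$ of degree at most $\n$ is Schur--Agler if and only if $d\le2$, or $d=3$ and $n_2=n_3=1$.
\end{theorem}

Sections \ref{s-two} and \ref{s-three} each end with the questions that our methods leave open.

\section{A First Example}\label{s-exa}

\subsection{Agler decompositions in the half-plane}
Let $\sigma(s)=(s-i)/(s+i)$. For $p$ of degree at most $\n$, write
\[
p^\sharp(s)=p(\sigma(s_1),\dots,\sigma(s_d))\prod_j(s_j+i)^{n_j}=F(s)+iG(s),
\]
where $F$ and $G$ have real coefficients. Then $\tilde p^{\,\sharp}=F-iG$, and $p$ is stable exactly when $p^\sharp$ has no zeros in the product of upper half-planes. By the uniqueness of polarizations, $\sharp$ commutes with $\pi$. Let $\mathbf e_j$ denote the $j$th unit multi-index.

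\begin{lemma}\label{l-cayley}
For stable $p$, the following are equivalent.
\begin{itemize}
\item[(a)] $\tilde p/p$ is Schur--Agler.
\item[(b)] $p(z)\overline{p(\zeta)}-\tilde p(z)\overline{\tilde p(\zeta)}=\sum_j(1-z_j\bar\zeta_j)K_j(z,\zeta)$, where $K_j$ is a finite sum of terms $f(z)\overline{f(\zeta)}$ with $f$ a polynomial of degree at most $\n-\mathbf e_j$.
\item[(c)] $F(s)G(t)-G(s)F(t)=\sum_j(s_j-t_j)L_j(s,t)$, where $L_j$ is a finite sum of terms $f(s)\overline{f(\bar t)}$ with $f$ a polynomial of degree at most $\n-\mathbf e_j$.
\end{itemize}
When they hold, each Wronskian $G\,\partial_jF-F\,\partial_jG$ is a sum of squares of real polynomials.
\end{lemma}

\begin{proof}
Agler's theorem gives (b)$\Rightarrow$(a). Knese \cite[Theorem 2.9]{Kn1} proved that (a) implies the identity in (b) with polynomials $f$. (A common factor of $p$ and $\tilde p$ can be cancelled first and restored afterwards.) We recall why the degree bounds follow. Set $\zeta=z$ and let $z_j\to\infty$. If the other variables are fixed in $\T$, we see that the polynomials in $K_j$ have degree less than $n_j$ in $z_j$. If they are then fixed in $\D$, we see that the polynomials in the remaining kernels have degree at most $n_j$ in $z_j$.

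The equivalence of (b) and (c) follows from
\[
p^\sharp(s)\overline{p^\sharp(\bar t)}-\tilde p^{\,\sharp}(s)\overline{\tilde p^{\,\sharp}(\bar t)}=-2i\big(F(s)G(t)-G(s)F(t)\big)
\]
and $(s_j+i)(t_j-i)\big(1-\sigma(s_j)\overline{\sigma(\bar t_j)}\big)=-2i(s_j-t_j)$. Differentiating (c) in $s_j$ at a real point $t=s$ shows that the Wronskian equals $L_j(s,s)=\sum|f(s)|^2$.
\end{proof}

We will also use two facts that are immediate from the definition. The Schur--Agler class is closed under locally uniform limits, and it is closed under identifying variables.

\subsection{Polarizing a kernel}
Take $F=s^2$ and $G=s$, regarded as having degree at most $3$. Then $F(s)G(t)-G(s)F(t)=(s-t)st$. The polarizations are $e_2/3$ and $e_1/3$, and one checks that
\begin{equation}\label{e-example}
\frac{e_2(s)e_1(t)-e_1(s)e_2(t)}{9}
=\frac13\sum_{j=1}^3(s_j-t_j)\left[\frac{(s_k+s_l)(t_k+t_l)}4+\frac{(s_k-s_l)(t_k-t_l)}{12}\right],
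\end{equation}
where $\{j,k,l\}=\{1,2,3\}$. The first term in the bracket is the polarization of the original kernel $st$. The second is a correction that vanishes on the diagonal. We now set up a language in which such corrections are visible before one polarizes.

For a $2\times2$ matrix $x=(x_{ab})_{a,b\in\{0,1\}}$, put
\[
\Delta(x)=x_{10}-x_{01},\qquad \partial=\partial_{10}-\partial_{01},\qquad \Box=\partial_{00}\partial_{11}-\partial_{01}\partial_{10},
\]
where $\partial_{ab}=\partial/\partial x_{ab}$. The matrices
\[
[s,t]=\begin{pmatrix}1&t\\ s&st\end{pmatrix}
\]
span all $2\times2$ matrices, and $\Delta([s,t])=s-t$. Primes will indicate the same objects for a second matrix $x'$. A polynomial in $(x,x')$ is \emph{harmonic} if both $\Box$ and $\Box'$ annihilate it.

A multilinear form in matrices $x_1,\dots,x_N$ is \emph{positive} if it is a finite sum of terms $\langle(x_1\otimes\dots\otimes x_N)\xi,\xi\rangle$. Equivalently, its value at $x_j=[s_j,t_j]$ is a finite sum of terms $f(s)\overline{f(\bar t)}$ with $f$ multi-affine. A polynomial in $(x,x')$ is \emph{positive} if it arises from a positive form by setting some arguments equal to $x$ and the rest equal to $x'$.

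Products of positive polynomials are positive, and so are sums of those of a fixed bidegree. The polynomial $\det x$ is positive, as one sees by taking $\xi$ antisymmetric. Averaging over permutations shows that the symmetric multilinear form of a positive polynomial is positive.

\begin{lemma}\label{l-harm}
Let $H(x,x')$ be homogeneous in $x$ and in $x'$.
\begin{itemize}
\item[(a)] There is a unique expansion $H=\sum_{k,l}(\det x)^k(\det x')^lH_{k,l}$ with $H_{k,l}$ harmonic. If $H$ is harmonic, it is determined by its values at the pairs $([s,t],[s',t'])$.
\item[(b)] If $H$ is positive, then so is every $H_{k,l}$.
\item[(c)] If $h$ is harmonic and homogeneous of degree $j$ in $x$, then
\[
\Delta h=\mu h+(\det x)\,\nu h,\qquad\text{where }\ \nu h=\frac{\partial h}{j+1},
\]
defines harmonic polynomials $\mu h$ and $\nu h$.
\end{itemize}
\end{lemma}

\begin{proof}
The expansion in (a) is the classical harmonic decomposition for the quadratic form $\det$, applied in each variable. A homogeneous polynomial in $x$ that vanishes at every $[s,t]$ is divisible by $\det x$, which gives the second claim.

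By the Clebsch--Gordan decomposition, $x^{\otimes j}$ is unitarily equivalent to a direct sum of operators $(\det x)^k\Sym^{j-2k}x$, through a unitary that does not depend on $x$. The matrix coefficients of $\Sym^rx$ are spanned by the polynomials $(u^Txv)^r$, which are harmonic. Applying this to both factors of $x^{\otimes j}\otimes x'^{\otimes j'}$ proves (b).

For (c), compute $\Box(\Delta h)=\partial h$ and $\Box\big((\det x)\,\partial h\big)=(j+1)\partial h$.
\end{proof}

\begin{proposition}\label{p-criterion}
Let $F(s,s')$ and $G(s,s')$ be real polynomials of degree at most $(m,n)$. There is a unique harmonic $H$, homogeneous of bidegree $(m,n)$, with
\begin{equation}\label{e-H}
H([s,t],[s',t'])=F(s,s')G(t,t')-G(s,s')F(t,t').
\end{equation}
Suppose that $H=\Delta\mathcal B+\Delta'\mathcal B'$ with $\mathcal B$ and $\mathcal B'$ positive. Then $F^\pi$ and $G^\pi$ satisfy condition (c) of Lemma \ref{l-cayley}.
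\end{proposition}

\begin{proof}
Let $\Lambda$ be the multilinear form in $m+n$ matrices whose value at $x_j=[s_j,t_j]$ is $F^\pi(s)G^\pi(t)-G^\pi(s)F^\pi(t)$. The coefficient tensors of $F^\pi$ and $G^\pi$ are symmetric within each group. Hence the diagonal restriction of $\Lambda$ is a combination of matrix coefficients of $\Sym^mx\otimes\Sym^nx'$. This restriction is the required $H$, and $\Lambda$ is its symmetric multilinear form.

The symmetric multilinear form of $\Delta\mathcal B$ is $\frac1m\sum_{j\le m}\Delta(x_j)\mathcal B_j$, where $\mathcal B_j$ is the symmetric form of $\mathcal B$ evaluated on all the matrices except $x_j$. Each $\mathcal B_j$ is positive. The term $\Delta'\mathcal B'$ is treated in the same way. Now put $x_j=[s_j,t_j]$.
\end{proof}

In the example, $H=\Delta\cdot\big(\tfrac12(x_{00}x_{11}+x_{01}x_{10})+\tfrac16\det x\big)$. The two summands yield the two terms in the bracket of \eqref{e-example}.

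\section{Polarization on the Bidisk --- The Proof of Theorem \ref{t-two}}\label{s-two}

We first construct the coupled determinant and record its properties. We then use its coefficients to build $\mathcal B$ and $\mathcal B'$.

\subsection{Auxiliary results}
The following dimension count is \cite[Theorem 3.2]{BL}. It is proved in \cite{BK}; see also \cite{BSV,Kt1}.

\begin{theorem}\label{t-dim}
Let $\theta$ be rational inner on $\D^2$, of degree $(m,n)$ in lowest terms. There are holomorphic maps $E_1:\D^2\to\C^m$ and $E_2:\D^2\to\C^n$ such that
\[
1-\theta(z)\overline{\theta(\zeta)}=\sum_{j=1}^2(1-z_j\bar\zeta_j)\langle E_j(z),E_j(\zeta)\rangle .
\]
\end{theorem}

Its determinantal consequence goes back to Kummert \cite{Kt1}. We need it in the following form.

\begin{lemma}\label{l-det}
Let $p$ have degree at most $(m,n)$ and no zeros on $\overline\D{}^2$. There are $\lambda\in\T$, $\kappa\ne0$ and a Hermitian matrix $A$ of size $1+m+n$ such that the real polynomials $F$ and $G$ defined by
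\begin{equation}\label{e-FG}
\det\big(A+\diag(s_0,sI_m,s'I_n)\big)=F(s,s')+s_0G(s,s')
\end{equation}
satisfy $F+iG=\big(\kappa\,p(\lambda\,\cdot)\big)^\sharp$.
\end{lemma}

\begin{proof}
If one variable is fixed in $\T$, the zeros of $p$ in the other variable lie outside $\overline\D$, while those of $\tilde p$ lie in $\D$. So $p$ and $\tilde p$ are coprime. Since $p(0)\ne0$, both $\tilde p$ and $\theta=\tilde p/p$ have degree exactly $(m,n)$.

Put $E=E_1\oplus E_2$ and $Z=\diag(z_1I_m,z_2I_n)$. By Theorem \ref{t-dim}, the map $(1,ZE(z))\mapsto(\theta(z),E(z))$ extends to a unitary $V=\left(\begin{smallmatrix}a&b\\c&D\end{smallmatrix}\right)$ on $\C\oplus\C^{m+n}$. Then $\theta=a+bZ(I-DZ)^{-1}c$, so $\theta\det(I-DZ)$ is a polynomial of degree at most $(m,n)$. By coprimality it is divisible by $\tilde p$, and hence it is a constant multiple of $\tilde p$. Therefore $\det(I-DZ)=p/p(0)$.

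Choose $\lambda\in\T$ with $I-\lambda V$ invertible. The matrix $A=i(I-\lambda V)^{-1}(I+\lambda V)$ is Hermitian. With $S=\diag(s_0,sI_m,s'I_n)$ we have
\[
(I-\lambda V)(A+S)=(S+i)-\lambda V(S-i).
\]
Take determinants and set $s_0=i$. The right side becomes $2i\,p(\lambda\,\cdot)^\sharp/p(0)$.
\end{proof}

Fix such an $A$, with rows and columns indexed by $0,\dots,m+n$. To each index $j$ attach the matrices
\[
Q_j=\begin{pmatrix}s_j&\alpha_j\\-\beta_j&t_j\end{pmatrix},\qquad
x_j=\begin{pmatrix}1&t_j\\ s_j&\det Q_j\end{pmatrix}.
\]
Note that $\det x_j=\alpha_j\beta_j$. The coupled determinant is
\[
\mathcal D_A=\det\big(A\otimes I_2+Q_0\oplus\dots\oplus Q_{m+n}\big).
\]

\begin{lemma}\label{l-pos}
We have $\mathcal D_A=\sum\alpha^I\beta^JD_{I,J}$, summed over disjoint index sets $I,J$ of equal size, where $D_{I,J}$ is a positive multilinear form in the matrices $x_j$ with $j\notin I\cup J$.
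\end{lemma}

\begin{proof}
Expand along the two rows that belong to the index $j$. This shows that $\mathcal D_A$ is linear in the six quantities $1,s_j,t_j,\det Q_j,\alpha_j,\beta_j$. So there is an expansion over disjoint sets $I,J$ with multilinear $D_{I,J}$. The value of $D_{I,J}$ at $x_j=[s_j,t_j]$ is the coefficient of $\alpha^I\beta^J$ in $\mathcal D_A$.

Let $A_s=A+\diag(s_j)$ and $A_t=A+\diag(t_j)$, and write $\alpha,\beta$ for the corresponding diagonal matrices. After reordering the basis,
\[
\mathcal D_A=\det\begin{pmatrix}A_s&\alpha\\-\beta&A_t\end{pmatrix}
=\det A_s\,\det A_t\,\det\big(I+\alpha A_t^{-1}\beta A_s^{-1}\big).
\]
Apply the Cauchy--Binet formula and Jacobi's formula for the minors of an inverse. The two signs from Jacobi's formula cancel. The coefficient of $\alpha^I\beta^J$ therefore vanishes unless $|I|=|J|$, and in that case it equals
\[
\det A_s[I^c,J^c]\,\det A_t[J^c,I^c].
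\]
Since $A$ is Hermitian, this is $f(s)\overline{f(\bar t)}$ with $f(s)=\det A_s[I^c,J^c]$. The polynomial $f$ is multi-affine in the variables $s_j$ with $j\notin I\cup J$.
\end{proof}

Now set $Q_1=\dots=Q_m=Q$ and $Q_{m+1}=\dots=Q_{m+n}=Q'$, with associated variables $(x,\alpha,\beta)$ and $(x',\alpha',\beta')$. The transpose $A^T$ is Hermitian and also satisfies \eqref{e-FG}. Define a $2\times2$ matrix $M=M(Q,Q')$ by
\begin{equation}\label{e-M}
\tfrac12(\mathcal D_A+\mathcal D_{A^T})=D_0(Q,Q')+D_2(Q,Q')\det Q_0-\operatorname{tr}(Q_0M),
\end{equation}
where $D_0$ and $D_2$ are scalar polynomials. Put
\[
W=M_{11}-M_{22},\qquad W_+=M_{12},\qquad W_-=-M_{21}.
\]
Thus $W_+$ is the coefficient of $\beta_0$ in the trace term of \eqref{e-M}, and $W$ is the coefficient of $t_0$ minus that of $s_0$.

By Lemma \ref{l-pos}, these are polynomials of degree $m$ in $(x,\alpha,\beta)$ and degree $n$ in $(x',\alpha',\beta')$, homogeneous in each set. We regard them as functions on the product of the cones $\det x=\alpha\beta$ and $\det x'=\alpha'\beta'$. The part where $x_{00}=x'_{00}=1$, which is parametrized by $(Q,Q')$, determines them.

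Modulo $\det x-\alpha\beta$, the polynomial ring in $(x,\alpha,\beta)$ is free over $\C[x]$ with basis $1,\alpha,\beta,\alpha^2,\beta^2,\dots$. By Lemma \ref{l-harm}(a), every homogeneous polynomial function $f$ on the product of the cones therefore has a unique expansion
\[
f=\sum\alpha^a\beta^b\alpha'^{a'}\beta'^{b'}f_{a,b,a',b'}(x,x')
\]
with harmonic coefficients. We call $f_{a,b,a',b'}$ the \emph{coefficient of $f$ at $(a,b,a',b')$}. It is understood to be zero if an index is negative.

\begin{lemma}\label{l-sym}
Let $\delta=\Delta\partial_\beta+\alpha\partial+\Delta'\partial_{\beta'}+\alpha'\partial'$. Let $\delta^*$ be obtained from $\delta$ by the swap $\alpha\leftrightarrow\beta$, $\alpha'\leftrightarrow\beta'$.
\begin{itemize}
\item[(a)] Every coefficient of $W_+$ is positive, and $W_{0,0,0,0}$ is the polynomial $H$ of \eqref{e-H}.
\item[(b)] The swap carries $W_+$ to $W_-$.
\item[(c)] $\delta W_+=0$ and $\delta^*W_+=W$.
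\item[(d)] $(\alpha\beta'-\alpha'\beta)W=\Delta(\beta'W_+-\alpha'W_-)+\Delta'(\alpha W_--\beta W_+)$.
\end{itemize}
\end{lemma}

\begin{proof}
The positivity in (a) follows from Lemmas \ref{l-pos} and \ref{l-harm}(b), after substituting $\det x=\alpha\beta$ and $\det x'=\alpha'\beta'$. When all the matrices $Q_j$ are diagonal, \eqref{e-M} equals
\[
\big(F(s,s')+s_0G(s,s')\big)\big(F(t,t')+t_0G(t,t')\big).
\]
So $W_{0,0,0,0}$ satisfies \eqref{e-H}.

The left side of \eqref{e-M} is unchanged if $Q_0,Q,Q'$ are all conjugated by one matrix $g$. It is also unchanged if they are all transposed. Hence
\begin{equation}\label{e-equiv}
M(gQg^{-1},gQ'g^{-1})=gM(Q,Q')g^{-1},\qquad M(Q^T,Q'^T)=M(Q,Q')^T.
\end{equation}
The swap is transposition followed by conjugation with $\diag(1,-1)$. This gives (b).

The operators $\delta$ and $\delta^*$ annihilate the equations of the cones. In the coordinates $(Q,Q')$, they are the derivatives at $\epsilon=0$ of conjugation by $\left(\begin{smallmatrix}1&0\\-\epsilon&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&-\epsilon\\0&1\end{smallmatrix}\right)$, respectively. Differentiating the upper right entry of the first identity in \eqref{e-equiv} gives (c).

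A generic pair $(Q,Q')$ is simultaneously conjugate to a pair of symmetric matrices: diagonalize $Q$, and then equalize the off-diagonal entries of $Q'$ by a diagonal conjugation. At a symmetric pair, $M$ is symmetric by \eqref{e-equiv}. The traceless symmetric $2\times2$ matrices form a plane. So the traceless parts of $M$, $Q$ and $Q'$ are linearly dependent, generically and therefore always. Thus the determinant with rows $(W,W_+,W_-)$, $(\Delta,\alpha,\beta)$ and $(\Delta',\alpha',\beta')$ vanishes, which is (d).
\end{proof}

Next we write (c) and (d) in terms of coefficients. For integers $k,l,e$, put
\[
R_{k,l,e}=(W_+)_{k+1+e,\,k-e,\,l-e,\,l+e},\qquad
R'_{k,l,e}=(W_+)_{k+e,\,k-e,\,l+1-e,\,l+e}.
\]
These are positive harmonic polynomials of bidegrees $(m-1-2k,n-2l)$ and $(m-2k,n-1-2l)$. They vanish if $k<0$ or $l<0$, and only finitely many are nonzero.

\begin{lemma}\label{l-rec}
Fix $k,l\ge0$ and abbreviate
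\begin{gather*}
X_e=\mu R_{k,l,e},\qquad \hat X_e=\nu R_{k-1,l,e},\qquad Y_e=\mu'R'_{k,l,e},\qquad \hat Y_e=\nu'R'_{k,l-1,e},\\
U_e=X_e+\hat X_e,\qquad U'_e=Y_e+\hat Y_e,\qquad w_e=W_{k+e,\,k-e,\,l-e,\,l+e}.
\end{gather*}
Then for every integer $e$,
\begin{align}
(k+1+e)X_e+(m+2-k+e)\hat X_e+(l+1-e)Y_e+(n+2-l-e)\hat Y_e&=w_e,\label{e-A}\\
(k-e)X_e+(m+1-k-e)\hat X_e+(l+1+e)Y_{e+1}+(n+2-l+e)\hat Y_{e+1}&=0,\label{e-B}\\
U_e-U_{-e-1}+U'_{-e}-U'_{e+1}&=w_e-w_{e+1}.\label{e-C}
\end{align}
\end{lemma}

\begin{proof}
We suppress the primed indices. Let $h$ be harmonic of degree $m-a-b$ in $x$. Lemma \ref{l-harm}(c) and the relation $\det x=\alpha\beta$ give
\[
(\Delta\partial_\beta+\alpha\partial)(\alpha^a\beta^bh)=b\,\alpha^a\beta^{b-1}\mu h+(m+1-a)\,\alpha^{a+1}\beta^b\nu h.
\]
Hence, for $f$ of degree $m$ and all integers $a,b$,
\begin{align*}
\big((\Delta\partial_\beta+\alpha\partial)f\big)_{a,b}&=(b+1)\mu f_{a,b+1}+(m+2-a)\nu f_{a-1,b},\\
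\big((\Delta\partial_\alpha+\beta\partial)f\big)_{a,b}&=(a+1)\mu f_{a+1,b}+(m+2-b)\nu f_{a,b-1},\\
(\Delta f)_{a,b}&=\mu f_{a,b}+\nu f_{a-1,b-1}.
\end{align*}
The same formulas hold in the primed variables, with $n$ in place of $m$.

Equation \eqref{e-A} is the coefficient of $\delta^*W_+=W$ at $(k+e,k-e,l-e,l+e)$. Equation \eqref{e-B} is the coefficient of $\delta W_+=0$ at $(k+1+e,k-1-e,l-e,l+e)$.

For \eqref{e-C}, take the coefficient of Lemma \ref{l-sym}(d) at $(k+1+e,k-e,l-e,l+1+e)$. The left side gives $w_e-w_{e+1}$. The terms $\Delta\beta'W_+$ and $\Delta'\beta W_+$ give $U_e$ and $U'_{e+1}$. By Lemma \ref{l-sym}(b), the terms $\Delta\alpha'W_-$ and $\Delta'\alpha W_-$ give $U_{-e-1}$ and $U'_{-e}$.
\end{proof}

\subsection{The proof of Theorem \ref{t-two}}
The weights that produce the cancellation are the numbers $|e|$. For $k,l\ge0$, define the positive harmonic polynomials
\[
S_{k,l}=\begin{cases}\sum_e|e|R_{k,l,e},&l\ge1,\\ R_{k,0,0},&l=0,\end{cases}
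\qquad
S'_{k,l}=\begin{cases}\sum_e|e|R'_{k,l,e},&k\ge1,\\ R'_{0,l,0},&k=0,\end{cases}
\]
and let $S_{-1,l}=S'_{k,-1}=0$. Write $k_*=\max(k,1)$ and $l_*=\max(l,1)$.

\begin{proposition}\label{p-cancel}
The expression
\begin{equation}\label{e-cancel}
k_*\,\mu S_{k,l}+(m+1-k)\,\nu S_{k-1,l}+l_*\,\mu'S'_{k,l}+(n+1-l)\,\nu'S'_{k,l-1}
\end{equation}
equals $H$ if $k=l=0$, and vanishes for all other $k,l\ge0$.
\end{proposition}

\begin{proof}
For $k=l=0$, this is \eqref{e-A} with $e=0$.

Let $k\ge1$ and $l=0$. Then $R'_{k,0,e}=0$ unless $e\in\{0,1\}$, so $S'_{k,0}=R'_{k,0,1}$. The claim is \eqref{e-B} with $e=0$. Similarly, if $k=0$ and $l\ge1$, then $S_{0,l}=R_{0,l,-1}$, and the claim is \eqref{e-B} with $e=-1$.

Now let $k,l\ge1$. Then \eqref{e-cancel} equals $\sum_e|e|P_e$, where
\[
P_e=kX_e+(m+1-k)\hat X_e+lY_e+(n+1-l)\hat Y_e.
\]
By \eqref{e-A}, $P_e=w_e-(1+e)U_e-(1-e)U'_e$. Put $\gamma_e=|e|(e+1)/2$. For every integer $e$,
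\[
\gamma_e-\gamma_{e-1}=|e|,\qquad \gamma_e-\gamma_{-e-1}=|e|(1+e),\qquad \gamma_{-e}-\gamma_{e-1}=|e|(1-e).
\]
Multiply \eqref{e-C} by $\gamma_e$, sum over $e$, and reindex. The result is
\[
\sum_e|e|w_e=\sum_e|e|\big((1+e)U_e+(1-e)U'_e\big).
\]
This says exactly that $\sum_e|e|P_e=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-two}]
We may assume that $m,n\ge1$. Indeed, raising $n$ from $0$ to $1$ multiplies the polarized function by a new variable, which we may then let tend to $1$. Replacing $p(z)$ by $p(rz)$ and letting $r\uparrow1$, we may assume that $p$ has no zeros on $\overline\D{}^2$. The conclusion is unaffected by rotating the variables or scaling $p$. So by Lemma \ref{l-det}, we may assume that $p^\sharp=F+iG$, with $F$ and $G$ as in \eqref{e-FG}.

Let $c_k=1/\big(k_*\binom mk\big)$ and $c'_l=1/\big(l_*\binom nl\big)$. Summing over $0\le k\le m$ and $0\le l\le n$, set
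\[
\mathcal B=\sum_{k,l}\frac{c'_l}{\binom mk}(\det x)^k(\det x')^lS_{k,l},\qquad
\mathcal B'=\sum_{k,l}\frac{c_k}{\binom nl}(\det x)^k(\det x')^lS'_{k,l}.
\]
These polynomials are positive, of bidegrees $(m-1,n)$ and $(m,n-1)$. Observe that
\[
k_*c_k=\binom mk^{-1}\qquad\text{and, for }k\ge1,\qquad (m+1-k)c_k=\binom m{k-1}^{-1},
\]
with the same relations for $c'_l$. By Lemma \ref{l-harm}(c), the harmonic coefficient of $(\det x)^k(\det x')^l$ in $\Delta\mathcal B+\Delta'\mathcal B'$ is therefore $c_kc'_l$ times \eqref{e-cancel}. Proposition \ref{p-cancel} gives
\[
\Delta\mathcal B+\Delta'\mathcal B'=H.
\]
Proposition \ref{p-criterion} and Lemma \ref{l-cayley} complete the proof.
\end{proof}

Here is a consequence for real polynomials. Elementary symmetric polynomials, studied in \cite{GW,Ku}, are a special case.

\begin{corollary}\label{c-rayleigh}
Let $f$ be a real multi-affine polynomial with no zeros in the product of upper half-planes. Suppose that its variables can be split into two groups, within each of which $f$ is symmetric. Then every Rayleigh difference $\partial_jf\,\partial_kf-f\,\partial_j\partial_kf$, with $j\ne k$, is a sum of squares.
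\end{corollary}

\begin{proof}
Write $f=F+s_kG$. Then $F+iG=(p^\pi)^\sharp$ for a stable polynomial $p$ in two variables, and the Rayleigh difference is $G\,\partial_jF-F\,\partial_jG$. Apply Theorem \ref{t-two} and Lemma \ref{l-cayley}.
\end{proof}

\subsection{Open questions}
(a) Our proof uses the fact that $\tilde p/p$ is inner. Let $p$ be stable, and let $p$ and $q$ have degree at most $(m,n)$.
\begin{center}
If $|q|\le|p|$ on $\D^2$, must $q^\pi/p^\pi$ be Schur--Agler?
\end{center}

(b) The hyperbolicity cones of elementary symmetric polynomials are spectrahedral \cite{Br}. We do not know whether the same is true for the homogenizations of the polynomials in Corollary \ref{c-rayleigh}.

\section{Three or More Variables --- The Proofs of Theorems \ref{t-three} and \ref{t-degrees}}\label{s-three}

\subsection{A determinant with a bad factor}
On the tridisk, a Schur--Agler function need not have a realization whose block sizes equal its degrees. The next example exploits this. The idea of using Wronskians that are not sums of squares as an obstruction comes from \cite{KPV}.

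In scalar variables $u,v,w$, put $\rho=u+v+w$ and
\[
L=\begin{pmatrix}
u&0&1&u&0\\
0&v&1&0&v\\
1&1&\rho&0&0\\
u&0&0&\rho&0\\
0&v&0&0&\rho
\end{pmatrix}.
\]
The coefficient matrices of $u$, $v$ and $w$ are positive semidefinite, and their sum is positive definite. So $L$ is invertible on the product of upper half-planes. A Schur complement calculation gives $\det L=\rho r$ and $(L^{-1})_{11}=g/r$, where
\[
r=(uv+uw-1)(uv+vw-1)-1,\qquad g=\rho\,(uv+vw-1).
\]
Write $r=aw^2+2bw+c$, so that
\[
a=uv,\qquad 2b=(u+v)(uv-1),\qquad c=uv(uv-2).
\]

\begin{lemma}\label{l-notsos}
The polynomial $3(aw+b)^2+b^2-ac$ is not a sum of squares in $\mathbb R[u,v,w]$.
\end{lemma}

\begin{proof}
Suppose that it equals $\sum_j(f_jw+g_j)^2$ with $f_j,g_j\in\mathbb R[u,v]$. Then $\sum f_j^2=3u^2v^2$, so $f_j=\lambda_ja$ for constants with $\sum\lambda_j^2=3$. The coefficient of $w$ gives $\sum\lambda_jg_j=3b$. It follows that $b^2-ac=\sum(g_j-\lambda_jb)^2$ is a sum of squares. However,
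\[
4(b^2-ac)=u^2+2uv+v^2-2u^3v+4u^2v^2-2uv^3+u^4v^2-2u^3v^3+u^2v^4.
\]
By the usual Newton polygon argument, a representation as a sum of squares has the form
\[
\|\xi_1u+\xi_2v+\xi_3u^2v+\xi_4uv^2+\xi_5uv\|^2
\]
with real vectors $\xi_j$. Comparing coefficients shows that $\xi_1,\dots,\xi_4$ are unit vectors with
\[
\xi_1\cdot\xi_2=1,\qquad \xi_1\cdot\xi_3=\xi_2\cdot\xi_4=\xi_3\cdot\xi_4=-1.
\]
The first three relations force $\xi_3=\xi_4$, contradicting the fourth.
\end{proof}

\subsection{The proof of Theorem \ref{t-three}}
For $\epsilon\ge0$, let $F_\epsilon=wr-\epsilon g$ and $G=r$. Define $p_\epsilon$, of degree at most $(2,2,3)$, by $p_\epsilon^\sharp=F_\epsilon+iG$. Put $\varphi=F_\epsilon/G=w-\epsilon(L^{-1})_{11}$, and let $\xi$ be the first column of $L^{-1}$. For points $s=(u,v,w)$ and $s'=(u',v',w')$ in the product of upper half-planes,
\[
\varphi(s)-\overline{\varphi(s')}=w-\bar w'+\epsilon\big\langle(L(s)-L(s')^*)\xi(s),\xi(s')\big\rangle .
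\]
The right side has the form $\sum_j(s_j-\bar s'_j)L_j(s,s')$ with positive kernels $L_j$. In particular $\operatorname{Im}\varphi>0$, so $p_\epsilon$ is stable. Under the Cayley transform, $\tilde p_\epsilon/p_\epsilon$ corresponds to $(\varphi-i)/(\varphi+i)$, and the identity above becomes an Agler decomposition. Thus $\tilde p_\epsilon/p_\epsilon$ is Schur--Agler.

Neither irreducible factor of $g$ divides $r$, and $F_\epsilon+iG$ has degree exactly $(2,2,3)$. Hence for $\epsilon>0$, the polynomials $p_\epsilon$ and $\tilde p_\epsilon$ are coprime, and their quotient has degree $(2,2,3)$.

Suppose that the polarization of $\tilde p_\epsilon/p_\epsilon$ were Schur--Agler for a sequence of values $\epsilon\downarrow0$. Since $p_0^\pi$ is stable, we could pass to the limit, and $\tilde p_0^{\,\pi}/p_0^\pi$ would be Schur--Agler. Identify the two copies of $u$ and the two copies of $v$. What remains is the polarization in $w$ alone, whose real polynomials are
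\[
\hat F=ae_3+\tfrac23be_2+\tfrac13ce_1,\qquad \hat G=\tfrac13ae_2+\tfrac23be_1+c,
\]
with $e_k=e_k(w_1,w_2,w_3)$. By Lemma \ref{l-cayley}, the Wronskian $\hat G\,\partial_{w_1}\hat F-\hat F\,\partial_{w_1}\hat G$ would be a sum of squares. So would its leading coefficient in $w_3$, which is
\[
\big(aw_2+\tfrac23b\big)\big(\tfrac13aw_2+\tfrac23b\big)-\tfrac13a\big(\tfrac23bw_2+\tfrac13c\big)=\tfrac19\big(3(aw_2+b)^2+b^2-ac\big).
\]
This contradicts Lemma \ref{l-notsos}. Therefore $p=p_\epsilon$ is the required example for every sufficiently small $\epsilon>0$.

The same function, regarded as a function of more variables, handles $d>3$. Theorem \ref{t-two} handles $d\le2$. \qed

\subsection{The proof of Theorem \ref{t-degrees}}
Sufficiency is the theorem of And\^o \cite{An} together with Knese's theorem for degree $(n,1,1)$ \cite{Kn2}. For necessity, it is enough to give counterexamples of degree at most $(2,2,1)$ and at most $(1,1,1,1)$. We use the operators of Kaijser and Varopoulos \cite{Va} and the passage from polynomials to inner functions in \cite[Section 5]{GKW}. Our contribution is the choice of polynomials.

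Given unit vectors $y_1,\dots,y_d\in\C^2$, define operators on $\C\oplus\C^2\oplus\C$ by
\[
T_j(\eta_0,\eta,\eta_1)=(0,\ \eta_0y_j,\ y_j^T\eta).
\]
They are commuting contractions, and any product of three of them is zero. For a quadratic form $q=\sum q_{jk}z_jz_k$, we have $\|q(T)\|=|\sum q_{jk}\,y_j^Ty_k|$.

Suppose that $q$ has degree at most $\n$, that $n_1+\dots+n_d\ge4$, and that
\begin{equation}\label{e-gap}
\max_{\T^d}|q|<N<\|q(T)\|
\end{equation}
for some number $N$. Then $1+\tilde q/N$ is stable, and
\[
\theta=\frac{z^{\n}+q/N}{1+\tilde q/N}
\]
is rational inner of degree at most $\n$. Its Taylor series is $q/N$ plus terms of order at least four. So $\theta(\tau T)=\tau^2q(T)/N$, which has norm greater than $1$ for $\tau<1$ close to $1$. It remains to arrange \eqref{e-gap} in the two degrees.

\smallskip
\noindent\textbf{Degree $(2,2,1)$.} Let $q=z_1^2-z_1z_2+z_2^2-z_3(z_1+z_2)$. On $\T^3$, with $t=|z_1+z_2|$, we have
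\[
|q|\le|t^2-3|+t\le\tfrac{13}4 .
\]
Let $y_1,y_2,y_3$ be real unit vectors with sum zero. Then $y_j^Ty_k=-\frac12$ for $j\ne k$, so $\|q(T)\|=\frac72$.

\smallskip
\noindent\textbf{Degree $(1,1,1,1)$.} Let $\omega=e^{2\pi i/3}$ and
\[
q=2z_4(\omega z_1+\omega^2z_2+z_3)+z_1z_2+z_2z_3+z_3z_1.
\]
Put $\eta_\pm=(1,\pm i)^T/\sqrt2$. Take $y_4=\eta_-$ and $y_j=\frac{12}{13}\bar\omega^j\eta_+-\frac5{13}\omega^j\eta_-$ for $j\le3$. Then $y_4^Ty_j=\frac{12}{13}\bar\omega^j$, and $y_j^Ty_k=\frac{60}{169}$ for distinct $j,k\le3$. Hence $\|q(T)\|=\frac{1116}{169}>6.6$.

For $z\in\T^4$, put $a_k=\sum_{j\le3}\omega^{jk}z_j$ and $A_k=|a_k|$, with $k$ taken modulo $3$. Then $|q|\le2A_1+A_0$ and $A_0^2+A_1^2+A_2^2=9$. Moreover $\sum_ka_{k+1}\bar a_k=0$, so $A_0A_1\le A_2(A_0+A_1)$. Suppose that $2A_1+A_0\ge6.6$. Since
\[
(2A_1+A_0)^2+(A_1-2A_0)^2+5A_2^2=45,
\]
we obtain $|A_1-2A_0|\le1.2$ and $5A_2^2\le1.44$. The first bound gives $A_0\ge0.84$ and $A_1\ge2.4$. But then $A_2\ge(A_0^{-1}+A_1^{-1})^{-1}>0.6$, which violates the second bound. Thus $\max_{\T^4}|q|<6.6$. \qed

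\subsection{Open questions}
For the degrees excluded by Theorem \ref{t-degrees}, some polarizations lie outside the Schur--Agler class, because identifying variables returns the original function. Together with Theorem \ref{t-two}, this leaves one family of degrees undecided:
\begin{center}
Is the polarization of every rational inner function of degree $(n,1,1)$ Schur--Agler?
\end{center}
The case $n=1$ is Kummert's theorem \cite{Kt2}. Theorem \ref{t-dim} has no analogue available here, so the argument of Section \ref{s-two} does not apply.

\begin{thebibliography}{99}

\bibitem{Ag} J. Agler, On the representation of certain holomorphic functions defined on a polydisc, Oper. Theory Adv. Appl. 48, Birkh\"auser, 1990, 47--66.

\bibitem{An} T. And\^o, On a pair of commutative contractions, Acta Sci. Math. (Szeged) 24 (1963), 88--90.

\bibitem{BSV} J. A. Ball, C. Sadosky and V. Vinnikov, Scattering systems with several evolutions and multidimensional input/state/output systems, Integral Equations Operator Theory 52 (2005), 323--393.

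\bibitem{BK} K. Bickel and G. Knese, Inner functions on the bidisk and associated Hilbert spaces, J. Funct. Anal. 265 (2013), 2753--2790.

\bibitem{BL} K. Bickel and C. Liaw, Properties of Beurling-type submodules via Agler decompositions, arXiv preprint, November 2014.

\bibitem{BB} J. Borcea and P. Br\"and\'en, The Lee--Yang and P\'olya--Schur programs. I. Linear operators preserving stability, Invent. Math. 177 (2009), 541--569.

\bibitem{Br} P. Br\"and\'en, Hyperbolicity cones of elementary symmetric polynomials are spectrahedral, Optim. Lett. 8 (2014), 1773--1782.

\bibitem{GW} W. Gao and D. G. Wagner, Highly symmetric matroids, the strong Rayleigh property, and sums of squares, arXiv:1411.7735.

\bibitem{GKW} A. Grinshpan, D. S. Kaliuzhnyi-Verbovetskyi and H. J. Woerdeman, Norm-constrained determinantal representations of multivariable polynomials, arXiv:1208.2288.

\bibitem{Kn1} G. Knese, Rational inner functions in the Schur--Agler class of the polydisk, Publ. Mat. 55 (2011), 343--357.

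\bibitem{Kn2} G. Knese, Schur--Agler class rational inner functions on the tridisk, Proc. Amer. Math. Soc. 139 (2011), 4063--4072.

\bibitem{Kn3} G. Knese, Stable symmetric polynomials and the Schur--Agler class, Illinois J. Math. 55 (2011), 1603--1620.

\bibitem{Ku} M. Kummer, Spectral linear matrix inequalities, arXiv:2008.13452.

\bibitem{KPV} M. Kummer, D. Plaumann and C. Vinzant, Hyperbolic polynomials, interlacers, and sums of squares, arXiv:1212.6696.

\bibitem{Kt1} A. Kummert, Synthesis of two-dimensional lossless $m$-ports with prescribed scattering matrix, Circuits Systems Signal Process. 8 (1989), 97--119.

\bibitem{Kt2} A. Kummert, Synthesis of 3-D lossless first-order one ports with lumped elements, IEEE Trans. Circuits and Systems 36 (1989), 1445--1449.

\bibitem{Ru} W. Rudin, Function Theory in Polydiscs, Benjamin, 1969.

\bibitem{Va} N. Th. Varopoulos, On an inequality of von Neumann and an application of the metric theory of tensor products to operators theory, J. Funct. Anal. 16 (1974), 83--100.

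\end{thebibliography}

\end{document}
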